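\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\BS}{\mathcal{BS}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\GK}{\mathrm{GK}}
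\newcommand{\ol}[1]{\overline{#1}}

\title[Whittaker functions of level zero Speh representations]{On $(k,c)$ Whittaker functions of level zero Speh representations and Ginzburg--Kaplan zeta integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Speh representations, Level zero representations, Gamma factors}
\subjclass[2020]{11F70, 11F66, 20C33, 22E50}

\begin{document}

\begin{abstract}
Let $\TT$ be an irreducible generic level zero representation of $\GL_k(F)$, where $F$ is a $p$-adic field. We give a formula, valid on all of $\GL_{kc}(F)$, for the $(k,c)$ Whittaker functions of the Speh representation $\Delta(\TT,c)$ that are fixed by the first congruence subgroup. For supercuspidal $\TT$, it is an explicit finite linear combination of values of the corresponding Whittaker function over the residue field. This solves a problem posed by Zelingher. We then evaluate the Ginzburg--Kaplan zeta integrals of these functions against every irreducible level zero representation, and deduce a finite field functional equation that requires no condition on cuspidal supports.
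\end{abstract}

\maketitle

\section{Introduction}

Speh representations, which go back to Jacquet \cite{Jac}, are the building blocks of the discrete automorphic spectrum of general linear groups. They also appear in the generalized doubling integrals and in the Ginzburg--Kaplan integrals for the tensor product $L$-function \cite{Gin}, \cite[Appendix A]{CFK}. There they enter through a generalized Whittaker model, so computing these integrals requires knowing the functions in that model.

Let $F$ be a non-archimedean local field with ring of integers $\oo$, maximal ideal $\pp=\varpi\oo$ and residue field $\FF$ of size $q$, and let $\nu$ denote reduction modulo $\pp$. Fix a character $\psi$ of $F$ that is trivial on $\pp$ and non-trivial on $\oo$, and view it also as a character of $\FF$. Let $k\ge2$ and $c\ge1$. Let $N\subset\GL_{kc}$ be the group of upper unitriangular block matrices $u=(u_{ij})$ with $c\times c$ blocks, and put
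$$\psi(u)=\psi\left(\tr u_{12}+\dots+\tr u_{k-1,k}\right).$$
For an irreducible generic representation $\TT$ of $\GL_k(F)$, the Speh representation $\Delta(\TT,c)$ has a unique $(N,\psi)$-equivariant functional up to scalars \cite{CFGK}. The functions on $\GL_{kc}(F)$ that it defines are the \emph{$(k,c)$ Whittaker functions}. Carmon proved the same uniqueness for the Speh representation $\Delta(\tau,c)$ attached to an irreducible generic representation $\tau$ of $\GL_k(\FF)$, see \cite{CZ}. We write $\WW(\Delta(\tau,c))$ for the resulting space of functions on $\GL_{kc}(\FF)$.

Suppose that $\TT$ is a level zero supercuspidal representation constructed from a cuspidal representation $\tau$. Zelingher \cite{Z} lifted each $W\in\WW(\Delta(\tau,c))$ to a $(k,c)$ Whittaker function $\LL W$ of $\Delta(\TT,c)$ that agrees with $W\circ\nu$ on $\GL_{kc}(\oo)$. For $c\le k$ he computed $\LL W$ at the elements $\diag(t,I_{(k-1)c})$ and $\diag(I_{(k-1)c},t)$, and he posed the problem of finding an explicit formula at a general element \cite[Section 1]{Z}. We solve this problem for all $k$ and $c$.

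Our first result extends the lift to all generic level zero representations (Propositions \ref{prop:reduction} and \ref{prop:howe}). For a representation $\Sigma$ of $\GL_n(F)$, let $\ol\Sigma$ be the representation of $\GL_n(\FF)$ on the vectors fixed by $I_n+\Mat_n(\pp)$. An irreducible $\Sigma$ has \emph{level zero} if $\ol\Sigma\neq0$.

\begin{theorem}\label{thm:A}
Let $\TT$ be irreducible, generic and of level zero, and let $\tau$ be the generic constituent of $\ol\TT$. Then $\Delta(\tau,c)$ occurs exactly once in $\ol{\Delta(\TT,c)}$, and the $(k,c)$ Whittaker functional of $\Delta(\TT,c)$ is non-zero on it. Hence every $W\in\WW(\Delta(\tau,c))$ has a canonical lift $\LL W$ that agrees with $W\circ\nu$ on $\GL_{kc}(\oo)$.
\end{theorem}

We state the formula here for supercuspidal $\TT$, with central character $\omega_\TT$. For a weakly decreasing $\mu\in\mathbb Z^c$, let $\mu^{(k)}\in\mathbb Z^{kc}$ be obtained by repeating each entry $k$ times, and put
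$$|\mu|=\sum_i\mu_i,\qquad d(\mu)=\sum_{\mu_i>\mu_j}(\mu_i-\mu_j-2),$$
where the second sum is over pairs of indices. Write an element of $\GL_{kc}(F)$ in Smith normal form $k_1\varpi^\lambda k_2$, with $k_1,k_2\in\GL_{kc}(\oo)$ and $\lambda$ weakly decreasing. Let $N_\lambda$ and $N^-_\lambda$ be the upper and lower unipotent radicals attached to the centralizer of $\varpi^\lambda$. If $\lambda=\mu^{(k)}$, put
\begin{equation}\label{eq:Phi}
\Phi_W(k_1\varpi^\lambda k_2)=\frac{\omega_\TT(\varpi)^{|\mu|}\,q^{-\binom k2 d(\mu)}}{|N_\lambda(\FF)|^2}\sum_{u^-\in N^-_\lambda(\FF)}\ \sum_{u\in N_\lambda(\FF)}W\big(\nu(k_1)\,u^-u\,\nu(k_2)\big).
\end{equation}
If $\lambda$ is not of this form, put $\Phi_W(k_1\varpi^\lambda k_2)=0$. We will see that $\Phi_W$ is well defined. By the Iwasawa decomposition and the equivariance property \eqref{eq:diag}, it is enough to evaluate the lifts at block diagonal matrices whose last block is $I_c$.

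\begin{theorem}\label{thm:B}
Let $g=\diag(g_1,\dots,g_k)$ with $g_i\in\GL_c(F)$ and $g_k=I_c$. Then $\LL W(g)=0$ unless $g_{i+1}^{-1}g_i\in\Mat_c(\oo)$ for all $i<k$. In that case
$$\LL W(g)=\sum_{(X_{ij})}\psi\Big(-\sum_{i=1}^{k-2}\tr\big(X_{i,i+1}g_{i+1}^{-1}\big)\Big)\,
\Phi_W\begin{pmatrix}g_1&X_{12}&\cdots&X_{1,k-1}&0\\&g_2&\cdots&X_{2,k-1}&0\\&&\ddots&\vdots&\vdots\\&&&g_{k-1}&0\\&&&&I_c\end{pmatrix},$$
where $X_{ij}$, for $1\le i<j\le k-1$, runs over representatives of the finite group $\Mat_c(\oo)/\Mat_c(\oo)g_j$.
\end{theorem}

The same formula holds for every generic level zero $\TT$, with $\Phi_W$ given by \eqref{eq:Phigeneral} in terms of the Jacquet modules of $\Delta(\TT,c)$.

At the elements that occur in the Ginzburg--Kaplan integrals, the sum has a single term and we can determine the support exactly. The next theorem removes the restriction $c\le k$ from \cite[Proposition 3.5 and Theorem 3.6]{Z}. For $k=2$ it determines $\LL W$ on the whole group.

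\begin{theorem}\label{thm:C}
Let $\TT$ be supercuspidal of level zero, let $\lambda_1\ge\dots\ge\lambda_c$ be integers, and put $\tilde\lambda=(\lambda_1,\dots,\lambda_c,0,\dots,0)\in\mathbb Z^{kc}$. There exists $W$ with $\LL W(\varpi^{\tilde\lambda})\neq0$ if and only if $\lambda_c\ge0$ and every positive integer occurs in $\lambda$ with multiplicity divisible by $k$. In that case $\tilde\lambda=\mu^{(k)}$ for a partition $\mu$, and
$$\LL W(\varpi^{\tilde\lambda})=\frac{\omega_\TT(\varpi)^{|\mu|}\,q^{-\binom k2 d(\mu)}}{|N_{\tilde\lambda}(\FF)|^2}\sum_{u^-\in N^-_{\tilde\lambda}(\FF)}\ \sum_{u\in N_{\tilde\lambda}(\FF)}W(u^-u).$$
\end{theorem}

We use these results to evaluate Kaplan's zeta integral of $\LL W$ against any irreducible level zero representation $\Pi$ of $\GL_c(F)$ (Theorem \ref{thm:zeta}). In \cite{Z} this was done when both $\Pi$ and $\TT$ are supercuspidal. Letting $s\to-\infty$ in the local functional equation then gives the following. The notation is explained in Section \ref{sec:gamma}.

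\begin{theorem}\label{thm:D}
Let $\pi$ be an irreducible representation of $\GL_c(\FF)$ and let $\tau$ be an irreducible generic representation of $\GL_k(\FF)$.
\begin{enumerate}
\item If $\Pi$ is irreducible with $\pi\subset\ol\Pi$, and $\TT$ is irreducible and generic with $\tau\subset\ol\TT$, then
$$\lim_{s\to-\infty}\gamma^{\GK}(s,\Pi\times\TT,\psi)=\gamma^{\GK}(\pi\times\tau,\psi).$$
\item For every $W\in\WW(\Delta(\tau,c))$,
$$\ZZ^*(W,\pi)=\Gamma^{\GK}(\pi\times\tau,\psi)\sum_{S\subset\{1,\dots,c\}}(-1)^{|S|}\kappa_S\,\ZZ_S(W,\pi),$$
where $\kappa_\emptyset\ZZ_\emptyset=\ZZ$ and the other terms are explicit operators defined over $\FF$.
\end{enumerate}
\end{theorem}

Part (1) is what the cuspidal case in \cite{Z} and the multiplicativity theorems of \cite{CZ} lead one to expect. Part (2) was proved by Carmon and Zelingher \cite{CZ} when $\pi$ and $\tau^\vee$ have disjoint cuspidal supports, in which case only $S=\emptyset$ contributes. A version with one correction term, for cuspidal $\pi\cong\tau^\vee$, is \cite[Corollary 4.9]{Z}. The corresponding question for the Godement--Jacquet functional equation is treated in \cite{Zmon}.

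We mention some related work. For unramified $\TT$, Zelingher \cite{Zcs} expressed the values of the spherical $(k,c)$ Whittaker function at $\diag(h,I_{(k-1)c})$ through modified Hall--Littlewood polynomials. An asymptotic expansion at such elements, due to Luo, is discussed in \cite[Section 1]{Z}, and Kaplan \cite{Kap} has proved growth bounds for $(k,c)$ Whittaker functions. Special values over the finite field are computed in \cite{Zex}.

Our method differs from the recursion on $c$ used in \cite{Z}. We write a Whittaker function as a \emph{finite} Fourier coefficient of a matrix coefficient, and we compute the matrix coefficient from Jacquet modules. For $c=1$, the relation between Whittaker functions and matrix coefficients is familiar from Howe vectors \cite{Bar} and from the stable integrals of Lapid and Mao \cite{LM15}. We work on the generalized mirabolic subgroup that Lapid and Mao \cite{LM20} used for Speh representations, with the inductive technique of Bernstein and Zelevinsky \cite{BZ}. The computation of matrix coefficients is an exact level zero form of Casselman's asymptotic formula. See \cite{Bro} for related formulas for discrete series.

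One question is left open. For $k\ge3$ the sum in Theorem \ref{thm:B} may involve cancellation, and we do not determine its support away from the elements of Theorem \ref{thm:C}.

\tableofcontents

\subsection{Notation}
All representations are smooth and complex, and we often write $gv$ for $\Sigma(g)v$. We assume that $F$ has characteristic zero in order to quote \cite{CFGK} and \cite{CFK}. Our arguments make no other use of this. A matrix is \emph{integral} if its entries lie in $\oo$. Put $K_n=\GL_n(\oo)$ and $K_n^+=I_n+\Mat_n(\pp)$, and omit the index when $n$ is clear. For a compact or finite group $H$, let $e_H$ be the operator of averaging over $H$. We write $p=e_{K^+}$, so that $\ol\Sigma=p\Sigma$. Parabolic induction is denoted by $\circ$ over $\FF$, and normalized parabolic induction by $\times$ over $F$.

For $S\subset\{1,\dots,n\}$, let $P_S=M_SN_S$ be the standard parabolic subgroup of $\GL_n$ that stabilizes the span of the first $i$ basis vectors for each $i\in S$. Let $N_S^-$ be opposite to $N_S$, and put $e_S=e_{N_S(\FF)}$ and $e_S^-=e_{N^-_S(\FF)}$. For a weakly decreasing $\lambda\in\mathbb Z^n$, put $\varpi^\lambda=\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_n})$. A subscript $\lambda$ stands for the set $S=\{i<n:\lambda_i>\lambda_{i+1}\}$. A \emph{$(k,c)$ vector} in a representation of $\GL_{kc}(\FF)$ is a non-zero vector on which $N(\FF)$ acts by $\psi$.

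\section{Speh representations}

In this section we compare the Speh representations over $\FF$ and over $F$, and compute the matrix coefficients of $K^+$-fixed vectors.

\subsection{Speh representations over finite fields}\label{sec:finite}
Let $\sigma$ be an irreducible cuspidal representation of a finite general linear group. The constituents of $\sigma^{\circ m}$ are labelled $\sigma[\alpha]$ by the partitions $\alpha$ of $m$. The map $s_\alpha\mapsto\sigma[\alpha]$ on Schur functions takes the product to parabolic induction and the coproduct to the Jacquet functors \cite[Section 9]{Zel81}. We choose the labelling so that $\sigma[1^m]$ is the generic constituent. An irreducible generic representation of $\GL_k(\FF)$ has the form $\tau=\sigma_1[1^{b_1}]\circ\dots\circ\sigma_r[1^{b_r}]$ with distinct $\sigma_j$, and its Speh representation is
$$\Delta(\tau,c)=\sigma_1[c^{b_1}]\circ\dots\circ\sigma_r[c^{b_r}].$$
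It is irreducible and has a unique $(k,c)$ vector up to scalars \cite[Section 2]{CZ}. If $\tau$ is cuspidal, then $\Delta(\tau,c)=\tau[c]$, and
\begin{equation}\label{eq:finiteJacquet}
e_{\{ka\}}\Delta(\tau,c)\cong\Delta(\tau,a)\otimes\Delta(\tau,c-a).
\end{equation}

For any representation $V$ of $\GL_n(\FF)$, the map $e_S\colon e_S^-V\to e_SV$ is bijective \cite{HL}. Hence $V=e_S^-V\oplus\ker e_S$. We let $\EE_S$ be the projection onto $e_S^-V$ along $\ker e_S$. It commutes with $M_S(\FF)$ and with intertwining maps, and $\EE_Se_S=\EE_S$.

\subsection{Speh representations of generic level zero representations}
An irreducible generic representation of $\GL_k(F)$ is a product $\TT=\TT_1\times\dots\times\TT_l$ of generalized Steinberg representations $\TT_i=\St(\rho_i,a_i)$, where the $\rho_i$ are supercuspidal and the exponents are weakly decreasing. Following \cite[Section 2.2]{CFGK},
$$\Delta(\TT,c)=\Delta(\TT_1,c)\times\dots\times\Delta(\TT_l,c),$$
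where $\Delta(\TT_i,c)$ is the irreducible quotient of $|\det|^{\frac{c-1}2}\TT_i\times\dots\times|\det|^{\frac{1-c}2}\TT_i$. By \cite[Theorem 4 and Lemma 12]{CFGK}, the $(N,\psi)$-equivariant functionals on $\Delta(\TT,c)$ form a line $\mathbb C\ell$, and
\begin{equation}\label{eq:diag}
\ell\big(\diag(h,\dots,h)v\big)=\omega_\TT(\det h)\,\ell(v),\qquad h\in\GL_c(F).
\end{equation}

The functor $\Sigma\mapsto\ol\Sigma$ is exact, ignores unramified twists, and takes $\times$ to $\circ$. We also use the following theorem of Moy and Prasad \cite[Proposition 6.7]{MP}. If $\Sigma$ is an admissible representation of $\GL_n(F)$, then the map $j$ onto the (unnormalized) Jacquet module $\Sigma_{N_S}$ restricts to an isomorphism
\begin{equation}\label{eq:MP}
j\colon e_S\ol\Sigma\xrightarrow{\ \sim\ }(\Sigma_{N_S})^{M_S\cap K^+}.
\end{equation}

Suppose that $\TT$ has level zero. Then so do the $\rho_i$, and $\sigma_i=\ol{\rho_i}$ is irreducible and cuspidal.

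\begin{proposition}\label{prop:reduction}
We have $\ol{\Delta(\TT,c)}\cong\sigma_1[c^{a_1}]\circ\dots\circ\sigma_l[c^{a_l}]$. This representation contains $\Delta(\tau,c)$ exactly once, where $\tau$ is the generic constituent of $\ol\TT$.
\end{proposition}

\begin{proof}
Let $\rho$ be supercuspidal of level zero, with $\ol\rho=\sigma$. Then $\ol{\St(\rho,m)}$ is contained in $\sigma^{\circ m}$ and contains $\sigma[1^m]$ by \cite[Remark 2.9]{Z}. The cuspidal Jacquet module of $\St(\rho,m)$ is irreducible, so \eqref{eq:MP} shows that $\ol{\St(\rho,m)}$ has only one constituent. Thus it equals $\sigma[1^m]$.

Tadi\'c's determinantal formula \cite{Tad}, \cite[Theorem 1]{LMi} states that, in the Grothendieck ring, $\Delta(\St(\rho,a),c)$ is the determinant of a $c\times c$ matrix whose $(i,j)$ entry is an unramified twist of $\St(\rho,a-i+j)$. Here $\St(\rho,m)$ means $1$ for $m=0$ and $0$ for $m<0$. Taking $K^+$-fixed vectors and using the dual Jacobi--Trudi identity, we get
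$$\ol{\Delta(\St(\rho,a),c)}=\det\big(\sigma[1^{a-i+j}]\big)=\sigma[c^a].$$
This proves the first assertion. The second follows, because a product of Schur functions $\prod_is_{(c^{a_i})}$ contains $s_{(c^{\sum a_i})}$ exactly once.
\end{proof}

We identify $\Delta(\tau,c)$ with this subspace of $\Delta(\TT,c)$. Every irreducible generic $\tau$ arises in this way: take $\TT=\St(\rho_1,b_1)\times\dots\times\St(\rho_r,b_r)$ with $\rho_j$ unitary and $\ol{\rho_j}=\sigma_j$.

\subsection{Matrix coefficients}
Let $\Sigma$ be an admissible representation of $\GL_n(F)$. An element $z$ of the centre of $M_S(F)$ acts on the right side of \eqref{eq:MP}. Let $A_S(z)$ be the corresponding automorphism of $e_S\ol\Sigma$, and put $A_\lambda=A_\lambda(\varpi^\lambda)$.

\begin{proposition}\label{prop:coefficient}
For every weakly decreasing $\lambda$ and every $v\in\ol\Sigma$, we have $p\,\varpi^\lambda v=\EE_\lambda A_\lambda e_\lambda v$.
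\end{proposition}

\begin{proof}
Put $w=p\,\varpi^\lambda v$. The vector $\varpi^\lambda v$ is fixed by $\varpi^\lambda K^+\varpi^{-\lambda}$, which contains $N_\lambda^-(\oo)$ and $M_\lambda\cap K^+$. Since $p$ commutes with $K$, we get $w\in e^-_\lambda\ol\Sigma$. The Iwahori factorization of $K^+$ also gives $w=e_{N_\lambda\cap K^+}\varpi^\lambda v$. Hence $j(e_\lambda w)=j(w)=\varpi^\lambda j(e_\lambda v)$, that is, $e_\lambda w=A_\lambda e_\lambda v$. Finally, $w=\EE_\lambda w=\EE_\lambda e_\lambda w$.
\end{proof}

\begin{proposition}\label{prop:cuspidal}
Let $\TT$ be supercuspidal of level zero and let $\Sigma=\Delta(\TT,c)$, so that $\ol\Sigma=\Delta(\tau,c)$. For $v\in\ol\Sigma$,
$$p\,\varpi^\lambda v=\begin{cases}\omega_\TT(\varpi)^{|\mu|}\,q^{-\binom k2d(\mu)}\,e_\lambda^-e_\lambda v&\text{if }\lambda=\mu^{(k)},\\0&\text{if $\lambda$ is not of this form.}\end{cases}$$
\end{proposition}

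\begin{proof}
By \cite[Section 3.4]{Zel80}, $\Sigma_{N_\lambda}=0$ unless all blocks of $M_\lambda$ have size divisible by $k$, that is, unless $\lambda=\mu^{(k)}$. In that case the centre of $M_\lambda$ acts on the normalized Jacquet module as it does on $\bigotimes_{i=1}^c|\det|^{i-\frac{c+1}2}\TT$. Put $m(\mu)=\sum_{i<j}(\mu_i-\mu_j)=\sum_i(c+1-2i)\mu_i$. Then $\varpi^\lambda$ acts on this module by $\omega_\TT(\varpi)^{|\mu|}q^{km(\mu)/2}$, while $\delta_{P_\lambda}^{1/2}(\varpi^\lambda)=q^{-k^2m(\mu)/2}$. Therefore
\begin{equation}\label{eq:A}
A_\lambda=\omega_\TT(\varpi)^{|\mu|}\,q^{-\binom k2m(\mu)}.
\end{equation}
We claim that on $\Delta(\tau,c)$,
\begin{equation}\label{eq:beta}
e_\lambda e_\lambda^-e_\lambda=\beta\,e_\lambda,\qquad\text{where }\beta=q^{-k(k-1)\,\#\{(i,j):\,\mu_i>\mu_j\}}.
\end{equation}
This gives $\EE_\lambda=\beta^{-1}e^-_\lambda e_\lambda$, and the result then follows from Proposition \ref{prop:coefficient} and \eqref{eq:A}.

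The claim depends only on $M_\lambda$. Suppose first that there are two blocks, and take $\mu=(1^a,0^b)$. Then $\varpi^\lambda$ conjugates $K^+N_\lambda(\oo)$ onto $K^+N^-_\lambda(\oo)$. So for $v\in e_\lambda\ol\Sigma$, the vector $w=\varpi^\lambda v$ lies in $e^-_\lambda\ol\Sigma$, and \eqref{eq:A} gives $e_\lambda w=\omega_\TT(\varpi)^aq^{-\binom k2ab}v$. Now exchange the two blocks and apply \eqref{eq:A} to $(0^b,(-1)^a)$. This gives
$$e^-_\lambda v=e_\lambda^-\varpi^{-\lambda}w=\omega_\TT(\varpi)^{-a}q^{-\binom k2ab}w.$$
Hence $e_\lambda e^-_\lambda v=q^{-k(k-1)ab}v$.

In general, write $N_\lambda=N_{\{ka\}}N'$, where $ka$ is the size of the first block and $N'\subset M_{\{ka\}}$. The operators $e_{N'(\FF)}$ and $e_{N'^-(\FF)}$ commute with $e_{\{ka\}}$ and $e^-_{\{ka\}}$. So the left side of \eqref{eq:beta} is the product of the analogous expressions for $N_{\{ka\}}$ and for $N'$. The claim follows by induction from \eqref{eq:finiteJacquet}.
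\end{proof}

For general $\TT$, the eigenvalues of $A_\lambda$ on $\Delta(\TT,c)$ can be read from the geometric lemma and the description of Jacquet modules in \cite{KL}.

\section{$(k,c)$ Whittaker models of Speh representations}

In this section we prove Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}.

\subsection{The generalized mirabolic subgroup}
In this subsection we allow $k=1$, in order to argue by induction. Let $D_k\subset\GL_{kc}(F)$ be the group of matrices whose first $c$ columns are those of the identity matrix. It contains $N$, and $D_1$ is trivial. Put $D_k^+=D_k\cap K^+$ and $H_k=D_k^+N(\oo)$. Since $H_k/D_k^+\cong N(\FF)$, we may view $\psi$ as a character of $H_k$.

For $k\ge2$ put $m=(k-1)c$, and for $X\in\Mat_{c\times m}(F)$ and $h\in\GL_m(F)$ write
$$\rr(X)=\begin{pmatrix}I_c&X\\&I_m\end{pmatrix},\qquad[h]=\begin{pmatrix}I_c\\&h\end{pmatrix},\qquad\iota=\begin{pmatrix}I_c\\0\end{pmatrix}\in\Mat_{m\times c}(F).$$
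Let $R$ be the group of all $\rr(X)$, and let $N'\subset\GL_m(F)$ be the analog of $N$ for $k-1$. Then $N=[N']R$ and $D_k^+=(R\cap K^+)[K_m^+]$. We have $\psi(\rr(X))=\psi(\tr X\iota)$ and $[h]\rr(X)=\rr(Xh^{-1})[h]$. The stabilizer of $\iota$ in $\GL_m(F)$ is $D_{k-1}$, and $K_m^+\iota=\iota+\Mat_{m\times c}(\pp)$.

\begin{lemma}\label{lem:injective}
Let $\Sigma$ be a representation of $D_k$. A non-zero vector $w$ on which $H_k$ acts by $\psi$ has non-zero image in the twisted Jacquet module $\Sigma_{N,\psi}$.
\end{lemma}

\begin{proof}
For $k=1$ there is nothing to prove. Let $k\ge2$, and exhaust $R$ by compact open subgroups $R\cap K=R_1\subset R_2\subset\cdots$. Choose successively characters $\chi_i$ of $R_i$, each extending the previous one, such that the $\chi_i$-component of $w$ is non-zero. They define a character $\chi(\rr(X))=\psi(\tr XY)$ of $R$ such that $w$ has non-zero image in $\Sigma_{R,\chi}$. Since $R_1$ acts on $w$ by $\psi$, we have $Y\in K_m^+\iota$. Since $[K_m^+]$ fixes $w$, we may take $Y=\iota$.

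Now $\Sigma_{R,\psi}$ is a representation of $[D_{k-1}]$, and $[H_{k-1}]$ acts by $\psi$ on the image of $w$. By induction, $w$ has non-zero image in $(\Sigma_{R,\psi})_{[N'],\psi}=\Sigma_{N,\psi}$.
\end{proof}

The next lemma is a Fourier inversion formula with an explicit domain of integration. We give $N(\oo)$ volume $1$.

\begin{lemma}\label{lem:inversion}
Let $\Sigma$ be a representation of $D_k$ and let $\ell$ be an $(N,\psi)$-equivariant functional on it. Let $g=\diag(g_1,\dots,g_k)\in\GL_{kc}(F)$ be integral, and let $w\in\Sigma$ be fixed by $D_k\cap gK^+g^{-1}$. Then
$$\ell(w)=\int_{\{u\in N:\ ug\text{ integral}\}}\psi^{-1}(u)\,\ell\big(e_{D_k^+}uw\big)\,du.$$
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. For $k\ge2$ write $g=\diag(g_1,g')$ and $u=[u']\rr(X)$. Then $ug$ is integral if and only if $Xg'$ and $y=u'g'$ are integral. Give $K_m^+$ volume $1$. Since $\psi$ is trivial on $R\cap K^+$,
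$$\ell\big(e_{D_k^+}uw\big)=\int_{K_m^+}\psi\big(\tr X(hu')^{-1}\iota\big)\,\ell([hu']w)\,dh.$$
Fix $u'$ with $y$ integral, and integrate over $X$ first. Since $u'\iota=\iota$, we have
$$\int_{Xg'\text{ integral}}\psi\Big(\tr X\big((hu')^{-1}\iota-\iota\big)\Big)dX=\begin{cases}|\det g'|^{-c}&\text{if }h^{-1}\iota\in\iota+y\Mat_{m\times c}(\pp),\\0&\text{otherwise.}\end{cases}$$
The set $Q=I_m+y\Mat_m(\pp)$ is a subgroup of $K_m^+$, and $Q\iota=\iota+y\Mat_{m\times c}(\pp)$. So the condition on $h$ says that $h\in D_{k-1}^+Q$. The map $h\mapsto h^{-1}\iota$ takes the Haar measure of $K_m^+$ to the translation invariant probability measure on $\iota+\Mat_{m\times c}(\pp)$. Hence $D_{k-1}^+Q$ has volume $|\det y|^c=|\det g'|^c$, which cancels the factor above.

Next, $y^{-1}Qy=I_m+\Mat_m(\pp)y\subset K_m^+$. Thus $u'^{-1}Qu'\subset g'K_m^+g'^{-1}$, so $[Q]$ fixes $[u']w$. The integral in the lemma therefore equals
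$$\int_{\{u'\in N':\ u'g'\text{ integral}\}}\psi^{-1}(u')\,\ell\big(e_{[D_{k-1}^+]}[u']w\big)\,du'.$$
By induction, applied to the restriction of $\Sigma$ to $[D_{k-1}]$, this is $\ell(w)$.
\end{proof}

\subsection{The formula at a general element}
Let $\Sigma$ be a representation of $\GL_{kc}(F)$ with the following two properties.
\begin{enumerate}
\item[(a)] The space $\Sigma_{N,\psi}$ is one-dimensional. Let $\ell\neq0$ be a functional on it.
\item[(b)] The space $\ol\Sigma$ contains a $(k,c)$ vector $v_0$.
\end{enumerate}
By Proposition \ref{prop:reduction}, these hold for $\Sigma=\Delta(\TT,c)$ whenever $\TT$ is generic of level zero, with $v_0\in\Delta(\tau,c)$.

\begin{proposition}\label{prop:howe}
We have $\ell(v_0)\neq0$, and $\ell\circ e_{D_k^+}=\ell\circ p$ on $\Sigma$.
\end{proposition}

\begin{proof}
The group $H_k$ acts on $v_0$ by $\psi$. By Lemma \ref{lem:injective} and (a), $\ell(v_0)\neq0$ and the $(H_k,\psi)$-eigenspace of $\Sigma$ is $\mathbb Cv_0$. Let $e_\psi=\int_{N(\oo)}\psi^{-1}(u)\Sigma(u)\,du$. Then $e_\psi e_{D_k^+}$ is the projection onto this eigenspace, so its image is fixed by $p$. Hence $e_\psi e_{D_k^+}=p\,e_\psi e_{D_k^+}=e_\psi\,p$. Now apply $\ell$ and use $\ell\circ e_\psi=\ell$.
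\end{proof}

For $v\in\ol\Sigma$ put
$$W_v(g)=\ell(gv),\qquad\Phi_v(g)=\ell(p\,gv).$$
The function $\Phi_v$ is a matrix coefficient of $\Sigma$. If $\Sigma$ is admissible, Proposition \ref{prop:coefficient} gives
\begin{equation}\label{eq:Phigeneral}
\Phi_v(k_1\varpi^\lambda k_2)=\ell\big(k_1\,\EE_\lambda A_\lambda e_\lambda\,k_2v\big),\qquad k_1,k_2\in K.
\end{equation}

Let $\Sigma=\Delta(\TT,c)$. By Proposition \ref{prop:howe}, $\ell$ is non-zero on $\Delta(\tau,c)$. So every $W\in\WW(\Delta(\tau,c))$ satisfies $W\circ\nu=W_v|_K$ for a unique $v\in\Delta(\tau,c)$. We define $\LL W=W_v$ and $\Phi_W=\Phi_v$. Together with Proposition \ref{prop:reduction}, this proves Theorem \ref{thm:A}.

If $\TT$ is supercuspidal, then $\LL W$ is the only $K^+$-fixed $(k,c)$ Whittaker function that extends $W\circ\nu$, so it is the lift of \cite{Z}. In this case Proposition \ref{prop:cuspidal} shows that $\Phi_W$ is given by \eqref{eq:Phi}.

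\begin{theorem}\label{thm:main}
Suppose that $\Sigma$ satisfies \textup{(a)} and \textup{(b)}. Let $v\in\ol\Sigma$ and $g=\diag(g_1,\dots,g_k)\in\GL_{kc}(F)$.
\begin{enumerate}
\item We have $W_v(g)=0$ unless $g_{i+1}^{-1}g_i$ is integral for all $i<k$.
\item If $g$ is integral, then
$$W_v(g)=\sum_{\substack{u\in N(\oo)\backslash N(F)\\ug\text{ integral}}}\psi^{-1}(u)\,\Phi_v(ug).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u\in N\cap K^+$ have a single non-zero off-diagonal block $Y\in\Mat_c(\pp)$, in position $(i,i+1)$. Then $W_v(g)=W_v(gu)=\psi(\tr Yg_{i+1}^{-1}g_i)W_v(g)$. Since $Y$ is arbitrary, this proves (1).

For (2), apply Lemma \ref{lem:inversion} to $w=gv$. By Proposition \ref{prop:howe}, the integrand is $\psi^{-1}(u)\Phi_v(ug)$. This is left invariant under $N(\oo)$, so the integral is the stated sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The vanishing statement is Theorem \ref{thm:main}(1). If all $g_{i+1}^{-1}g_i$ are integral and $g_k=I_c$, then $g$ is integral and Theorem \ref{thm:main}(2) applies. The matrices $ug$ in the sum are the integral block upper triangular matrices with diagonal $g$, and their $(i,j)$ blocks are $X_{ij}=u_{ij}g_j$. Left multiplication by $u^0\in N(\oo)$ replaces $X_{ij}$ with
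$$X_{ij}+\sum_{i<l<j}u^0_{il}X_{lj}+u^0_{ij}g_j.$$
By induction on $j-i$, exactly one $u^0$ moves every $X_{ij}$ into a given set of representatives of $\Mat_c(\oo)/\Mat_c(\oo)g_j$. For $j=k$ we take the representative $0$. Finally, $\psi(u)=\psi(\sum_i\tr X_{i,i+1}g_{i+1}^{-1})$.
\end{proof}

\subsection{Values at $\diag(h,I_{(k-1)c})$}
For $h\in\GL_c(F)$ write $\tilde h=\diag(h,I_{(k-1)c})$. If $h$ is integral and $u\in N$, then $u\tilde h$ is integral only for $u\in N(\oo)$. So Theorem \ref{thm:main} gives
\begin{equation}\label{eq:single}
W_v(\tilde h)=\begin{cases}\Phi_v(\tilde h)&\text{if $h$ is integral,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The necessity of the condition and the formula follow from \eqref{eq:single} and \eqref{eq:Phi}. For sufficiency, we must show that $\ell\circ e^-_{\tilde\lambda}e_{\tilde\lambda}\neq0$ on $\Delta(\tau,c)$. Fix an invariant inner product on this space. Then $\ell$ is a non-zero multiple of $(\,\cdot\,,v_0)$, so we need $e_{\tilde\lambda}e^-_{\tilde\lambda}v_0\neq0$. Since $e_{\tilde\lambda}$ is injective on the image of $e^-_{\tilde\lambda}$, this follows from Proposition \ref{prop:nonvanishing}.
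\end{proof}

\begin{remark}
Let $J$ be the block antidiagonal matrix with blocks $I_c,-I_c,I_c,\dots$. The automorphism $\theta(g)=J\,{}^tg^{-1}J^{-1}$ preserves $K$, $K^+$ and $(N,\psi)$, so $\Sigma\circ\theta$ also satisfies (a) and (b). Applying \eqref{eq:single} to it shows that $W_v(\diag(I_{(k-1)c},h))$ equals $\Phi_v(\diag(I_{(k-1)c},h))$ if $h^{-1}$ is integral, and is zero otherwise.
\end{remark}

\section{Gamma factors}\label{sec:gamma}

In this section we evaluate Kaplan's zeta integral on lifted functions and prove Theorem \ref{thm:D}. Over either field, for $h\in\GL_c$ and $X\in\Mat_{c\times(k-2)c}$, we keep the notation $\tilde h$ and put
$$b(h,X)=\begin{pmatrix}I_{(k-1)c}\\&h\end{pmatrix}\begin{pmatrix}I_c\\&I_{(k-2)c}\\&X&I_c\end{pmatrix},\qquad w_0=\begin{pmatrix}&I_{(k-1)c}\\I_c\end{pmatrix}.$$

\subsection{Ginzburg--Kaplan gamma factors over finite fields}
Let $\tau$ be an irreducible generic representation of $\GL_k(\FF)$ and let $\pi$ be a representation of $\GL_c(\FF)$. For $W\in\WW(\Delta(\tau,c))$, the zeta operators of \cite{CZ}, normalized as in \cite[Section 4.1]{Z}, are
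\begin{align*}
\ZZ(W,\pi)&=\frac1{|\GL_c(\FF)|}\sum_hW(\tilde h)\,\pi(h),\\
\ZZ^*(W,\pi)&=\frac{q^{-(k-2)c^2/2}}{|\GL_c(\FF)|}\sum_{h,X}W\big(b(h,X)w_0\big)\,\pi(h).
\end{align*}
The Bessel--Speh function $\BS\in\WW(\Delta(\tau,c))$ is the function attached to the $(k,c)$ vector, normalized by $\BS(I_{kc})=1$. For irreducible $\pi$, the gamma factors are defined by
$$q^{(k-2)c^2/2}\sum_h\BS\big(b(h,0)w_0\big)\pi(h)=\Gamma^{\GK}(\pi\times\tau,\psi)\cdot\id_\pi$$
and $\gamma^{\GK}(\pi\times\tau,\psi)=\omega_\pi(-1)^{k-1}\Gamma^{\GK}(\pi\times\tau,\psi)$. The element $w_0^{-1}b(I_c,X)w_0$ lies in the kernel of $\psi$ on $N$. Hence
\begin{equation}\label{eq:BS}
\ZZ^*(\BS,\pi)=|\GL_c(\FF)|^{-1}\,\Gamma^{\GK}(\pi\times\tau,\psi)\cdot\id_\pi.
\end{equation}

We now define the remaining terms in Theorem \ref{thm:D}. Let $\epsilon$ be the operator on $\Delta(\tau,c)\otimes\pi$ that averages $\tilde h\otimes h$ over $h\in\GL_c(\FF)$. A subset $S\subset\{1,\dots,c\}$ defines a parabolic subgroup of $\GL_{kc}$ and one of $\GL_c$. Using the latter, put
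$$\kappa_S=\frac{[\GL_c(\FF):P_S(\FF)]}{|N_S(\FF)|}.$$
If $W$ corresponds to $v\in\Delta(\tau,c)$ under the Whittaker functional $\ell$, define
$$\ZZ_S(W,\pi)\,x=(\ell\otimes\id)\,\epsilon\,(\EE_S\otimes\EE_S)\,\epsilon\,(v\otimes x),\qquad x\in\pi.$$
Then $\kappa_\emptyset=1$ and $\ZZ_\emptyset=\ZZ$.

\subsection{Kaplan's local zeta integrals}
Let $\Pi$ be an irreducible level zero representation of $\GL_c(F)$, and let $\TT$ and $\tau$ be as in Theorem \ref{thm:A}. Kaplan's integrals against matrix coefficients of $K^+$-fixed vectors of $\Pi$ and $\Pi^\vee$ are the matrix entries of the following operators on $\ol\Pi$:
\begin{align*}
\ZZ(s,\LL W,\Pi)&=\int\LL W(\tilde h)\,p\,\Pi(h)\,|\det h|^{s-\frac{(k-2)c+1}2}\,dh,\\
\ZZ^*(s,\LL W,\Pi)&=\iint\LL W\big(b(h,X)w_0\big)\,p\,\Pi(h)\,|\det h|^{s-1+\frac{(k-2)c+1}2}\,dX\,dh.
\end{align*}
Here $K_c$ has volume $1$ and $\Mat_{c\times(k-2)c}(\pp)$ has volume $q^{-(k-2)c^2/2}$. The integrals converge for $\operatorname{Re}s\gg0$ and $\operatorname{Re}s\ll0$ respectively, to rational functions of $q^s$. They satisfy
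\begin{equation}\label{eq:FE}
\ZZ^*(s,\LL W,\Pi)=\omega_\Pi(-1)^{k-1}\,\gamma^{\GK}(s,\Pi\times\TT,\psi)\,\ZZ(s,\LL W,\Pi),
\end{equation}
with a rational function $\gamma^{\GK}$ that does not depend on $W$. See \cite[Appendix A]{CFK}, as recalled in \cite[Theorem 4.2]{Z}.

\subsection{Computation for level zero representations}
Let $\Sigma=\Delta(\TT,c)$, and define $\epsilon$ on $\ol\Sigma\otimes\ol\Pi$ as above. For $i\in S\subset\{1,\dots,c\}$, the element $z_i=\diag(\varpi I_i,I_{c-i})$ is central in $M_S\subset\GL_c$, and $\tilde z_i$ is central in $M_S\subset\GL_{kc}$. Put
$$B_{S,i}=q^{i(kc-2i+1)/2}\,A_S(\tilde z_i)\otimes A_S(z_i).$$
For fixed $S$, these are commuting automorphisms of $e_S\ol\Sigma\otimes e_S\ol\Pi$.

\begin{theorem}\label{thm:zeta}
If $\LL W=W_v$ and $x\in\ol\Pi$, then $\ZZ(s,\LL W,\Pi)\,x$ equals
$$\sum_{S\subset\{1,\dots,c\}}\kappa_S\,(\ell\otimes\id)\,\epsilon\,(\EE_S\otimes\EE_S)\Big(\prod_{i\in S}B_{S,i}\,(q^{is}-B_{S,i})^{-1}\Big)(e_S\otimes e_S)\,\epsilon\,(v\otimes x).$$
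\end{theorem}

\begin{proof}
By \eqref{eq:single}, only the double cosets $K_c\varpi^\lambda K_c$ with $\lambda_1\ge\dots\ge\lambda_c\ge0$ contribute. Put $\lambda_{c+1}=0$, $m_i=\lambda_i-\lambda_{i+1}$ and $S=\{i\le c:m_i>0\}$. Then $\varpi^\lambda=\prod_{i\in S}z_i^{m_i}$, and the parabolic subgroups attached to $\lambda$ and $\tilde\lambda$ are those defined by $S$. The volume of the double coset is
$$\kappa_S\,q^{\sum_{a<b}(\lambda_a-\lambda_b)}=\kappa_S\prod_{i\in S}q^{m_i\,i(c-i)}.$$
On it, the power of $|\det h|$ in the integral equals $\prod_{i\in S}q^{-im_i(s-((k-2)c+1)/2)}$.

Write $h=k_1\varpi^\lambda k_2$. By \eqref{eq:single},
$$\LL W(\tilde h)\,p\,\Pi(h)x=(\ell\otimes\id)(\tilde k_1\otimes k_1)\big(p\,\varpi^{\tilde\lambda}\otimes p\,\varpi^\lambda\big)(\tilde k_2\otimes k_2)(v\otimes x).$$
Average over $k_1$ and $k_2$, and apply Proposition \ref{prop:coefficient} to both $\Sigma$ and $\Pi$. The double coset then contributes
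$$\kappa_S\,(\ell\otimes\id)\,\epsilon\,(\EE_S\otimes\EE_S)\Big(\prod_{i\in S}(q^{-is}B_{S,i})^{m_i}\Big)(e_S\otimes e_S)\,\epsilon\,(v\otimes x).$$
For fixed $S$, the $m_i$ with $i\in S$ run independently over the positive integers. Summing these geometric series for $\operatorname{Re}s\gg0$ gives the result.
\end{proof}

For the dual integral we need only the constant term. The proof uses the root exchange of \cite[Lemma B.2]{Z}.

\begin{lemma}\label{lem:dual}
The rational function $\ZZ^*(s,\LL W,\Pi)$ is regular at $q^s=0$, and its value there is $\ZZ^*(W,\ol\Pi)$.
\end{lemma}

\begin{proof}
We show that for every $v\in\ol\Sigma$, we have $W_v(b(h,X))=0$ unless $X$ and $h^{-1}$ are integral. Write $X=(X_2,\dots,X_{k-1})$ in $c\times c$ blocks, and suppose that $X_j$ is the first non-integral block. Replacing $v$ by a $K$-translate, we may assume that the earlier blocks are zero. Let $u\in N\cap K^+$ have a single non-zero off-diagonal block $Y\in\Mat_c(\pp)$, in position $(j-1,k)$, and put $b=b(h,X)$. Then $bub^{-1}\in N$ and $\psi(bub^{-1})=\psi(-\tr YX_j)$. For suitable $Y$ this is not $1$, so $W_v(b)=W_v(bu)$ must vanish. If $X$ is integral, we may again translate $v$ and assume that $X=0$. Then Theorem \ref{thm:main}(1) gives the condition on $h$.

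It follows that for $\operatorname{Re}s\ll0$ the integral is a power series in $q^s$. Its constant term is the integral over $h\in K_c$ and integral $X$, which is $\ZZ^*(W,\ol\Pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
(1) For integral $Y\in\Mat_c(F)$, let $u\in N(\oo)$ have the single off-diagonal block $Y$ in position $(1,2)$. Computing $\LL\BS(\tilde hu)$ in two ways gives $\psi(\tr Y)\LL\BS(\tilde h)=\psi(\tr hY)\LL\BS(\tilde h)$. Thus $h\mapsto\LL\BS(\tilde h)$ is the characteristic function of $K_c^+$, and
$$\ZZ(s,\LL\BS,\Pi)=|\GL_c(\FF)|^{-1}\id.$$
By \eqref{eq:FE} and Lemma \ref{lem:dual}, the function $\omega_\Pi(-1)^{k-1}\gamma^{\GK}(s,\Pi\times\TT,\psi)$ is regular at $q^s=0$. Restricting to $\pi\subset\ol\Pi$ and using \eqref{eq:BS}, we see that its value there is $\Gamma^{\GK}(\pi\times\tau,\psi)$. Since $\omega_\Pi(-1)=\omega_\pi(-1)$, this proves (1).

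(2) Choose a generic level zero $\TT$ with $\tau\subset\ol\TT$, as after Proposition \ref{prop:reduction}. Let $\Pi$ be an irreducible quotient of the finitely generated representation $\operatorname{ind}_{K_c}^{\GL_c(F)}\pi$, so that $\pi\subset\ol\Pi$. Each $B_{S,i}$ is invertible, so $B_{S,i}(q^{is}-B_{S,i})^{-1}$ takes the value $-1$ at $q^s=0$. By Theorem \ref{thm:zeta} and the identity $\EE_Se_S=\EE_S$, the value of $\ZZ(s,\LL W,\Pi)$ at $q^s=0$ is
$$\sum_S(-1)^{|S|}\kappa_S\,\ZZ_S(W,\ol\Pi).$$
Here we use that $\EE_S$ preserves the subrepresentation $\Delta(\tau,c)$ of $\ol\Sigma$. Now evaluate \eqref{eq:FE} at $q^s=0$, using Lemma \ref{lem:dual} and part (1), and restrict to $\pi$.
\end{proof}

\begin{remark}
Let $S\neq\emptyset$ and $i=\min S$. The operator $(\EE_S\otimes\EE_S)\epsilon$ takes values in the $\GL_i(\FF)$-invariants of $e^-_S\Delta(\tau,c)\otimes e_S^-\pi$. These vanish if $\pi$ and $\tau^\vee$ have disjoint cuspidal supports, and we recover the functional equation of \cite{CZ}. If $\tau$ is cuspidal, then only subsets $S\subset k\mathbb Z$ contribute. For $k=c$ this leaves the single correction term $S=\{c\}$, as in \cite[Corollary 4.9]{Z}.
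\end{remark}

\appendix

\section{A non-vanishing result over the finite field}

Let $\tau$ be an irreducible cuspidal representation of $\GL_k(\FF)$. Fix an invariant inner product on $\Delta(\tau,c)$ and a $(k,c)$ vector $v_0$ of norm $1$. By uniqueness, $v_0$ is an eigenvector of $\diag(h,\dots,h)$ for every $h\in\GL_c(\FF)$.

\begin{proposition}\label{prop:nonvanishing}
Let $\mu\in\mathbb Z^c$ be a partition with $r$ non-zero parts, where $kr\le c$, and let $\lambda=\mu^{(k)}$. Then $e^-_\lambda v_0\neq0$.
\end{proposition}

Write $V=\FF^{kc}=V_1\oplus\dots\oplus V_k$, where each $V_i$ is a copy of $\FF^c$. For a subspace $U\subset\FF^c$, let $U_i$ be its copy in $V_i$. For a subspace $B\subset V$, let $N_B=\{1+X:XV\subset B,\ XB=0\}$, and let $e_B=e_{N_B}$, an orthogonal projection. We use two facts.

First, on $\Delta(\tau,c)$ we have
\begin{equation}\label{eq:count}
\sum_{\codim B=kr}e_B=\binom cr_{q^k},
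\end{equation}
where the right side is a Gaussian binomial coefficient. Indeed, the left side is a scalar by Schur's lemma. Its trace is computed from \eqref{eq:finiteJacquet} and Green's formula \cite{Gre}
$$\dim\Delta(\tau,a)=\prod_{i=1}^{ka}(q^i-1)\Big/\prod_{i=1}^a(q^{ki}-1).$$

Second, if $C=U_1\oplus\dots\oplus U_k$, then $e_Cv_0\neq0$. To see this, we may assume that $U$ is spanned by the first basis vectors. The recursive construction of \cite[Lemma 9]{CFGK}, in its finite field form \cite[Section 3.3]{Z}, gives a non-zero $(k,c)$ Whittaker functional of the shape $v\mapsto\sum_y\ell'(e_Cyv)$, where $y$ runs over a subgroup of $N(\FF)$ and $\ell'$ is a linear form. This functional does not vanish at $v_0$, and each $yv_0$ is a multiple of $v_0$.

\begin{lemma}\label{lem:moments}
For every subspace $U\subset\FF^c$,
$$\sum_{\substack{B\supset U_1\\\codim B=kr}}\|e_Bv_0\|^2=\binom{c-\dim U}r_{q^k}.$$
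\end{lemma}

\begin{proof}
Let $T$ be the sum of these operators $e_B$. It is self-adjoint and commutes with $N(\FF)$, so $Tv_0=tv_0$, where $t$ is the left side. Put $C=U_1\oplus\dots\oplus U_k$ and $w=e_Cv_0$. Since $(v_0,w)=\|w\|^2\neq0$, it suffices to show that $T$ acts on $w$ by the right side. By \eqref{eq:finiteJacquet}, and by \eqref{eq:count} applied to $V/C$, the terms with $B\supset C$ give exactly this. It remains to show that $e_Bw=0$ if $B\supset U_1$ and $B\not\supset C$.

Choose $i$ such that $U_1,\dots,U_i\subset B$ and $U_{i+1}\not\subset B$. Choose $x\in U$ whose copy $x_{i+1}$ is not in $B$, and a linear form $\xi$ on $V/B$ with $\psi(\xi(x_{i+1}))\neq1$. Let $X(y)=\xi(y)x_i$, so that $1+X\in N_B$. Pick a complement $U'$ of $U$ in $\FF^c$, and let $X'$ agree with $X$ on $C$ and vanish on $U'_1\oplus\dots\oplus U'_k$. Then $1+X'$ lies in $N(\FF)$, stabilizes $C$, and is congruent to $1+X$ modulo $N_C$. Moreover $\psi(1+X')=\psi(\xi(x_{i+1}))$. Hence
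$$(1+X)w=(1+X')w=e_C(1+X')v_0=\psi(\xi(x_{i+1}))\,w.$$
Since $e_B(1+X)=e_B$, we get $e_Bw=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonvanishing}]
We may assume that $r\ge1$. For $U\subset\FF^c$, let $f(U)$ be the sum of $\|e_Bv_0\|^2$ over the subspaces $B$ of codimension $kr$ with $B\cap V_1=U_1$. Let $f'(U)$ be the number of $\FF_{q^k}$-subspaces of $\FF_{q^k}^c$ of codimension $r$ that meet $\FF^c$ exactly in $U$. By Lemma \ref{lem:moments},
$$\sum_{U''\supset U}f(U'')=\binom{c-\dim U}r_{q^k}=\sum_{U''\supset U}f'(U'')$$
for every $U$. By descending induction on $\dim U$, we get $f=f'$.

Let $U$ be spanned by the last $c-kr$ basis vectors. There is an $\FF$-linear surjection $\FF^c\to\FF_{q^k}^r$ with kernel $U$, and the kernel of its $\FF_{q^k}$-linear extension is counted by $f'(U)$. So $f(U)>0$, and $e_Bv_0\neq0$ for some $B$ of codimension $kr$ with $B\cap V_1=U_1$. These $B$ correspond to the linear maps $V_2\oplus\dots\oplus V_k\to V_1/U_1$, and $N(\FF)$ permutes them transitively. We may therefore take $B=U_1\oplus V_2\oplus\dots\oplus V_k$, for which $e_B=e^-_{\{kr\}}$.

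Write $e^-_\lambda=e'e^-_{\{kr\}}$, where $e'$ averages over a unipotent radical of $\GL_{kr}(\FF)$ whose block sizes are divisible by $k$. Then $e'\neq0$ on $\Delta(\tau,r)$, so $\sum_{h\in\GL_{kr}(\FF)}h^{-1}e'h$ acts on $\Delta(\tau,r)$ by a non-zero scalar. By \eqref{eq:finiteJacquet} for the opposite parabolic subgroup, it follows that $e^-_\lambda\,\diag(h,I_{kc-kr})\,v_0\neq0$ for some $h$. Put $h_0=\diag(h,I_{c-kr})$. Then
$$\diag(h,I_{kc-kr})=\diag(I_c,h_0^{-1},\dots,h_0^{-1})\cdot\diag(h_0,\dots,h_0).$$
The first factor lies in $M_\lambda(\FF)$, so it commutes with $e_\lambda^-$. The second acts on $v_0$ by a scalar. Hence $e^-_\lambda v_0\neq0$.
\end{proof}

\end{document}
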